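\documentclass[10pt,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}

\title{Exact noise threshold of binary-modulation continuous-variable\\ quantum key distribution using only heterodyne measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary modulation with heterodyne detection is among the simplest implementations of continuous-variable quantum key distribution, but its known security proofs tolerate little excess noise. Here we determine how much noise this hardware can tolerate. On a Gaussian channel with transmissivity $\eta$ and output excess noise $\xi$, a secret key can be generated if and only if $\eta>\xi(2+\xi)/(1+\xi)$. We reach this threshold with two-way classical post-processing and prove finite-key security against general attacks. At any fixed margin from the threshold the key rate is proportional to $\eta$, although the proven constant is very small. Beyond the threshold an intercept-resend attack defeats every receiver, so heterodyne detection carries no penalty in range. In the high-loss limit, every reverse-reconciliation protocol with binary modulation stops at least 2~dB earlier.
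\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets a sender, Alice, and a receiver, Bob, share a key that is hidden from an eavesdropper, Eve. Continuous-variable (CV) protocols do so with the components of coherent optical communication. In a particularly simple version, Alice sends one of two coherent states $\ket{\pm\sqrt\mu}$ and Bob applies heterodyne detection to every pulse.

The asymptotic security of binary modulation was studied in Ref.~\cite{Zhao}. Matsuura \emph{et al.}~\cite{M21} proved finite-size security against general attacks for a receiver that switches between homodyne and heterodyne detection. Yamano \emph{et al.}~\cite{Yamano} removed the homodyne detector at a cost of about 1~dB in the rate-distance curve. A refinement based on reverse reconciliation~\cite{M23} made the rate linear in the transmissivity on the pure-loss channel, but its gain was reported to vanish at an excess noise of $10^{-3}$ to $10^{-2}$. More recently, entropy accumulation has been applied to discrete modulation without a photon-number cutoff~\cite{Prim,Navarro,Kamin}. In particular, Kamin \emph{et al.}~\cite{Kamin} treat general constellations and recover the tight asymptotic rates of reverse reconciliation. These works numerically evaluate a given round-by-round processing of the data. They do not determine on which channels the hardware can produce a key.

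A necessary condition is that no intercept-resend attack explains the data~\cite{Curty}. For two coherent states, this condition was investigated in Refs.~\cite{Rigas,HML,HL}, and it is much more restrictive than for three or more states in a ring~\cite{HL}. Meeting it does not guarantee that classical processing can extract a key. For example, the threshold of BB84 with disclosed bases was recently shown to be an error rate of 20\%~\cite{Shi,Sun}, whereas the intercept-resend attack needs 25\%.

In this paper, we show that binary-modulation CV-QKD has no such gap on Gaussian channels. We keep the optical setup of Ref.~\cite{Yamano} and change the classical processing. The new protocol is secure against general attacks in the finite-size regime. It generates a key whenever
\begin{equation}\label{threshold}
\eta>\eta_*(\xi)\coloneqq\frac{\xi(2+\xi)}{1+\xi},
\end{equation}
where $\eta$ is the transmissivity and $1+\xi$ is the output quadrature variance in shot-noise units. At any fixed ratio $\eta_*/\eta<1$, the rate is linear in $\eta$, which is the optimal scaling~\cite{PLOB}. For $\eta\le\eta_*$, no receiver and no post-processing can generate a key. We also prove that reverse reconciliation cannot approach Eq.~\eqref{threshold} at high loss, however tight its security proof.

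Section~\ref{sec:protocol} describes the protocol and its key length. Section~\ref{sec:sketch} outlines the security proof. Section~\ref{sec:rate} gives the performance on the Gaussian channel and the converse bounds, and Sec.~\ref{sec:disc} discusses the origin of the gain and the limitations. All proofs are in Methods.

\section{Protocol}\label{sec:protocol}

\subsection{Proposed protocol}

As in Ref.~\cite{Yamano}, a heterodyne outcome $\omega=\omega_R+i\omega_I$ is normalized so that its mean is the complex amplitude of the input, and the real axis is the direction of Alice's modulation. We write $\mathcal N(0,\sigma^2)$ for a fresh, private Gaussian random number of variance $\sigma^2$, and $h$ for the binary entropy in bits. The classical channel is authenticated.

\medskip\noindent{\bf Actual protocol}

The parameters are positive integers $n,L,N^{\rm test},H_{\rm EC},s,s'$ and real numbers $\mu,u,v,\delta>0$, $\nu,c,\kappa\in(0,1]$, $\lambda\in[1/3,3]$, and $\epsilon\in(0,1)$. Put
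\begin{equation}
N=nL+N^{\rm test},\qquad S=2v+u/\kappa,\qquad r=\sqrt{2\ln(1/\epsilon)},\qquad \Gamma=(N+1)^{60\sqrt N}.
\end{equation}
We require
\begin{equation}\label{param}
N\ge4,\qquad 1\le S^2\le n\nu,\qquad \kappa\le e^{-2\mu}-\frac r{\sqrt N},\qquad (N^{\rm test})^2\nu\delta^2\ge12N\ln\frac{\Gamma^2}\epsilon .
\end{equation}

\noindent 1. For $i=1,\dots,N$, Alice draws a uniform bit $a_i$ and sends $\ket{(-1)^{a_i}\sqrt\mu}$. Bob heterodynes the received pulse $C_i$ and converts its outcome to
\begin{equation}\label{ydef}
y_i=\frac{\omega_R}{\sqrt\lambda}+\mathcal N\Bigl(0,\frac{3-\lambda^{-1}}4\Bigr)+i\Bigl[\sqrt\lambda\,\omega_I+\mathcal N\Bigl(0,\frac{3-\lambda}4\Bigr)\Bigr].
\end{equation}

\noindent 2. Bob announces a uniformly random permutation of the rounds. After reordering, the first $nL$ rounds form $L$ ``signal blocks'' of length $n$. The others are ``test rounds'', for which Alice announces $a_i$.

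\medskip\noindent 3. Bob computes $F=(N^{\rm test}\sqrt\nu)^{-1}\sum_{i\in\rm test}(-1)^{a_i}y_i$ and $\|\bm y\|_q=(\sum_{i=1}^N|y_i|^q)^{1/q}$ for $q=2,4$. He checks that
\begin{gather}
\|\bm y\|_2\le[N(2+\nu)]^{1/2}-2-r,\qquad \|\bm y\|_4\le[N(8+11\nu)]^{1/4}-2-r,\label{T1}\\
\re F\ge c+\delta,\qquad|\im F|\le\delta.\label{T2}
\end{gather}
He announces only whether all the checks pass. If not, the protocol aborts.

\medskip\noindent 4. Each signal block is processed as follows.

\smallskip\noindent[\,Bob\,] He draws a secret uniform bit $k$ and a secret number $t=\mathcal N(0,S^2)$. With $\zeta=(-1)^kv+it$, he sets
\begin{equation}\label{tau}
\tau=\tau(\zeta)\coloneqq\begin{cases}\zeta/\sqrt{n\nu}&\text{if }|\zeta|\le\sqrt{n\nu}/2,\\ \re\zeta/\sqrt{n\nu}&\text{otherwise},\end{cases}
\end{equation}
so that $|\tau|\le1/2$. For every round $i$ of the block he announces
\begin{equation}\label{wdef}
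w_i=2\re(\tau y_i)+\mathcal N(0,1-4|\tau|^2).
\end{equation}

\noindent[\,Alice\,] She computes $W=n^{-1/2}\sum_{i\in\rm block}(-1)^{a_i}w_i$. She obtains the bit $k'\in\{0,1\}$ with probability
\begin{equation}
f_{{\rm suc},k'}(W)=\tfrac12\exp\bigl[-S^2\bigl(W-(-1)^{k'}u\bigr)^2\bigr],
\end{equation}
and fails with the remaining probability. She announces ``success'' or ``failure''. On success, the raw bits of Alice and Bob are $k'$ and $k$. On failure, both are set to $0$.

\medskip\noindent 5. Bob announces $H_{\rm EC}$ bits about his $L$-bit raw key, with which Alice corrects hers. They compare $s'$-bit two-universal hashes and abort if these differ.

\medskip\noindent 6. They apply a two-universal hash function with output length
\begin{equation}\label{keylength}
N^{\rm fin}=\bigl\lfloor-L\log_2(1-p_E)-2\log_2\Gamma-H_{\rm EC}-s'-2s\bigr\rfloor ,
\end{equation}
where $p_E$ is defined below. We consider only parameters for which $N^{\rm fin}>0$.

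\medskip
No message is encrypted, so the key gain per pulse is $N^{\rm fin}/N$.

\subsection{Definition of $p_E$ and the security statement}

We define
\begin{align}
\Lambda_E&\coloneqq\tfrac12(u-2vc)^2+4v^2(1-c^2)+u^2(\kappa^{-2}-1),\label{LE}\\
p_E&\coloneqq\frac{e^{-\Lambda_E}}{96S^2}-\frac{4000S^3}{\sqrt{n\nu}}-6\delta S^2.\label{pE}
\end{align}
The number $p_E$ will serve as a lower bound on Eve's error probability per block. It depends on $n$ and $\nu$ only through their product.

We use the standard composable definition of security. A protocol is $\epsilon_{\rm cor}$-correct if it accepts with unequal keys with probability at most $\epsilon_{\rm cor}$. Let $\sigma_{KE'}$ be the subnormalized state, on acceptance, of Bob's key $K$ and of Eve's system together with the transcript. The protocol is $\epsilon_{\rm sct}$-secret if
\begin{equation}\label{secrecy}
\tfrac12\bigl\|\sigma_{KE'}-2^{-N^{\rm fin}}\bm 1_K\otimes\sigma_{E'}\bigr\|_1\le\epsilon_{\rm sct}.
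\end{equation}
It is $\epsilon_{\rm sec}$-secure if both conditions hold for every attack, with $\epsilon_{\rm cor}+\epsilon_{\rm sct}\le\epsilon_{\rm sec}$.

\begin{thm}\label{thm:sec}
Actual protocol is $(7\sqrt\epsilon+2^{-s}+2^{-s'})$-secure against general attacks.
\end{thm}

\section{Sketch of the security proof}\label{sec:sketch}

We first give a quantum description of Bob's processing. Let $\hat x,\hat p$ be the quadratures of a received pulse, with $[\hat x,\hat p]=2i$, and put
\begin{equation}
b=\tfrac12\bigl(\hat x/\sqrt\lambda+i\sqrt\lambda\,\hat p\bigr),\qquad \hat m=b^\dagger b .
\end{equation}
Then $[b,b^\dagger]=1$. Photon numbers and Fock states $\ket m$ of $C$ will always refer to $b$. By Eq.~\eqref{ydef}, the distribution of $y$ is the Wigner function of the mode $b$ convolved with a Gaussian of variance $3/4$ in each component. Hence $w$ in Eq.~\eqref{wdef} is a measurement of $\tau b+\tau^*b^\dagger$ with added Gaussian noise of variance $3|\tau|^2+(1-4|\tau|^2)=1-|\tau|^2$.

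The same measurement results from tapping the mode $b$ into a vacuum mode $T$ with the beam splitter
\begin{equation}\label{U}
U_\tau\ket m_C=\sum_{l=0}^m\binom ml^{1/2}\tau^l(1-|\tau|^2)^{(m-l)/2}\ket{m-l}_C\ket l_T
\end{equation}
and measuring $\hat w=b_T+b_T^\dagger$. When the tests are disregarded, the raw keys, the announcements and Eve's state are therefore reproduced by the following protocol. Here $X,Y,Z$ are the Pauli operators of a qubit $A$.

\medskip\noindent{\bf Tapping protocol}

\noindent 1. In every round Alice prepares $(\ket0_A\ket{\sqrt\mu}+\ket1_A\ket{-\sqrt\mu})/\sqrt2$ and sends the optical part.

\noindent 2. In every block Bob draws $k$ and $t$, applies $U_\tau$ to each pulse, measures $\hat w$, and announces the outcomes.

\noindent 3. Alice measures $Z$ to obtain the bits $a_i$ and proceeds as in Step 4 of Actual protocol.

\medskip
The main part of the proof is the following bound for a block in a product state.

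\begin{prop}\label{prop}
Let $\ket\phi$ be a unit vector of $ACE$ with bounded photon number, where $E$ is finite dimensional. Suppose that its expectation values satisfy
\begin{gather}
\braket X\ge\kappa,\qquad\braket{\hat m}\le\nu,\qquad\braket{\hat m^2}\le11\nu,\label{C1}\\
\re\braket{Zb}\ge c\sqrt\nu,\qquad|\im\braket{Zb}|\le2\delta\sqrt\nu.\label{C2}
\end{gather}
If a block is in the state $\ket\phi^{\otimes n}$, then any guess of Bob's raw bit from $E^n$ and the announcements is wrong with probability at least $p_E$.
\end{prop}

The intuition is as follows. For large $n\nu$, the tapped block behaves like a coherent state of a few collective modes. The first term of $\Lambda_E$ accounts for the probability that Alice succeeds. Eve then has two sources of information on $k$. One is the part of Bob's amplitude that is uncorrelated with Alice's bits, which gives the second term. The other is her partial knowledge of those bits, which gives the third. She could make both sources displace the same mode, so that their amplitudes add. However, Bob's secret number $t$ randomly displaces that mode in the conjugate direction. This dephasing removes the cross term from the bound.

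On the Gaussian channel, Alice's raw bit is wrong with probability below $e^{-\Lambda_A}$, where $\Lambda_A=(u+2vc)^2/2$. For $u=2vc\kappa^2/(1-\kappa^2)$, direct substitution gives
\begin{equation}\label{gap}
\Lambda_A-\Lambda_E=\frac{4v^2(c^2+\kappa^2-1)}{1-\kappa^2}.
\end{equation}
If $c^2+\kappa^2>1$, a large $v$ thus makes Alice's errors much rarer than Eve's.

To treat general attacks, we use the test~\eqref{T1} and the known state of Alice's qubits to project the $N$-round state onto a finite-dimensional subspace. A purification of the projected state is a superposition of vectors $\ket\phi^{\otimes N}$ that obey Eq.~\eqref{C1}, with total weight at most $\Gamma$. The components that violate Eq.~\eqref{C2} almost never pass the test~\eqref{T2}, and Proposition~\ref{prop} applies to the others.

Several ingredients come from earlier work. Sending a fresh bit through correlated data and keeping only reliable blocks is Maurer's advantage distillation~\cite{Maurer}; for CV systems see Refs.~\cite{Silberhorn,Navascues}. The use of private noise and of undisclosed systems as a shield goes back to Refs.~\cite{KGR,HHHO}. Reference~\cite{UG} constrains Eve through the variance of the unmodulated quadrature. Lemma~\ref{lem:clt} below is a quantitative version, adapted to Eq.~\eqref{U}, of the quantum central limit theorem~\cite{GVV}. The reduction to product states follows the de Finetti approach~\cite{CKR,RC}, and a similar coherent expansion of a truncated purification is used for Gaussian modulation in Ref.~\cite{Lev}.

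\section{Key rate on the Gaussian channel}\label{sec:rate}

We adopt the channel model of Ref.~\cite{Yamano}. On input $\ket{(-1)^a\sqrt\mu}$, Bob receives the Gaussian state $\rho_a$ with amplitude $(-1)^a\sqrt{\eta\mu}$ and variance $V=1+\xi$ in every quadrature. Here $0<\eta\le1$ and $\xi\ge0$. Note that $\eta_*=V-1/V$. The model is used to choose the parameters and to bound the abort probability. Security does not rely on it.

\begin{thm}\label{thm:rate}
For every $\gamma\in(0,1]$ there are positive constants $R_\gamma,C_\gamma,C'_\gamma$ with the following property. Let
\begin{equation}\label{regime}
\eta_*(\xi)\le(1-\gamma)\eta,\qquad0<\epsilon_{\rm sec}\le\tfrac12,\qquad N\ge C_\gamma\,\eta^{-4}\ln^2(1/\epsilon_{\rm sec}).
\end{equation}
Then Actual protocol, with $\mu=\gamma/4$ and suitable other parameters, is $\epsilon_{\rm sec}$-secure against general attacks and has
\begin{equation}
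N^{\rm fin}\ge R_\gamma\,\eta N .
\end{equation}
On the Gaussian channel it aborts with probability at most $C'_\gamma/(\eta^2N)$.
\end{thm}

Every channel satisfying Eq.~\eqref{threshold} is covered by some $\gamma$. The next theorem shows that no other channel can be, and that two-way processing is needed at high loss.

By a \emph{reverse-reconciliation protocol} we mean one in which Alice sends independent, uniformly random states $\ket{\pm\sqrt\mu}$, discloses her bits in test rounds chosen independently of those bits, and otherwise reveals nothing about them until a final accept-or-abort message. The intensity $\mu$ is arbitrary, as are Bob's measurement, post-selection and messages.

\begin{thm}\label{thm:conv}
Consider an $\epsilon_{\rm sec}$-secure protocol that uses no pre-shared key except for authentication. Let $P$ be the probability that it outputs a nonempty key on the Gaussian channel.
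\begin{itemize}
\item[(i)] If $\eta\le\eta_*$ and Alice's signals are classically chosen coherent states with real amplitudes, then $P\le2\epsilon_{\rm sec}$. This holds for any receiver and any two-way classical communication.
\item[(ii)] If $\eta\le8\eta_*/(5+8V\eta_*)$ and the protocol is a reverse-reconciliation protocol, then $P\le\frac23(1+\epsilon_{\rm sec})$.
\end{itemize}
\end{thm}

Part (i) uses an intercept-resend attack of the kind studied in Ref.~\cite{HML} together with the principle of Ref.~\cite{Curty}. We include it to show that Theorem~\ref{thm:rate} is sharp. Part (ii) constructs a symmetric extension, a method introduced to QKD in Ref.~\cite{MCL}.

At high loss, Eq.~\eqref{threshold} says that the tolerable input-referred excess noise $\xi/\eta$ tends to $1/2$. For reverse reconciliation, the limit is at most $5/16$. The ratio $8/5$ exceeds 2~dB. Table~\ref{tab} evaluates the two closed formulas.

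\begin{table}[h]
\begin{tabular}{c|c|c}\hline
$\xi$&upper bound for reverse reconciliation&this protocol (optimal)\\\hline\hline
$10^{-1}$&6.4 dB&7.2 dB\\
$10^{-2}$&15.1 dB&17.0 dB\\
$10^{-3}$&25.0 dB&27.0 dB\\\hline
\end{tabular}
\caption{Largest tolerable attenuation with binary modulation for $N\to\infty$, from Theorems~\ref{thm:rate} and \ref{thm:conv}.}\label{tab}
\end{table}

\section{Discussion}\label{sec:disc}

In Ref.~\cite{Yamano}, the signal rounds use only $\omega_R$, so heterodyne detection acts there as a noisy homodyne detection. Our protocol differs in two respects. First, Bob discloses only a weak copy of each outcome. The vacuum noise of the heterodyne detector is then part of the noise that he would add anyway. This is why the 1-dB penalty is absent from the threshold.

Second, $\omega_I$ enters the announcements through the secret number $t$. It tells Alice nothing about $k$, but it dephases Eve. In the proof of Lemma~\ref{lem:gauss}, it allows a squared sum of two amplitudes to be replaced by the sum of their squares. Without this replacement, the same comparison of exponents would give only $\eta>4\eta_*$.

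The improvement concerns the set of usable channels and the scaling of the rate. The constant $R_\gamma$ that follows from Eq.~\eqref{pE} is extremely small, and the required $N$ is far beyond experimental values. Where the earlier protocols give a useful rate, they remain preferable. We also assume ideal heterodyne detection and real-valued classical processing. The best possible $R_\gamma$ is open, as is the question of whether the threshold can be approached at a fixed intensity $\mu$.

In conclusion, two coherent states and a heterodyne receiver yield a key on every channel of this Gaussian family on which those states yield a key with any receiver. The key is secure against general attacks at finite size, and its rate is linear in the transmissivity at any fixed margin from the threshold.

\section*{Methods}

\subsection{Derivation of the bound $p_E$}

Fix $\phi$ as in Proposition~\ref{prop}; we omit kets where convenient. Define three vectors of $ACE$,
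\begin{equation}
z=Z\phi,\qquad j=iY\phi,\qquad f=b\phi/\sqrt\nu .
\end{equation}
They satisfy $\|z\|=\|j\|=1$, $\|f\|\le1$, and $\braket{z|f}=\braket{Zb}/\sqrt\nu$. Since $iZY=X$, we also have $\kappa'\coloneqq\braket{z|j}=\braket X\ge\kappa$.

On the bosonic Fock space over their span, let $a^\dagger(\psi)$ be the creation operator, linear in $\psi$. Put $D(\psi)=e^{a^\dagger(\psi)-a(\psi)}$ and $\Phi(\psi)=a^\dagger(\psi)+a(\psi)$. We use the standard relations $D(i\alpha\psi)=e^{i\alpha\Phi(\psi)}$ for real $\alpha$, $D(\psi)\Phi(z)D(\psi)^\dagger=\Phi(z)-2\re\braket{z|\psi}$, and
\begin{equation}\label{weyl}
\bra\vac D(\psi_5)\cdots D(\psi_1)\ket\vac=\exp\Bigl[-\tfrac12\sum_l\|\psi_l\|^2-\sum_{l>l'}\braket{\psi_l|\psi_{l'}}\Bigr].
\end{equation}

For a block, let $\hat W=n^{-1/2}\sum_iZ_i\hat w_i$ and $\hat W_Y=n^{-1/2}\sum_iY_i\hat w_i$. For real $\alpha,\beta$ and complex $\zeta$ with $\re\zeta=\pm v$, we compare the unit vectors
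\begin{equation}
\Xi(\zeta,\alpha,\beta)=e^{i\beta\hat W_Y}e^{i\alpha\hat W}(U_{\tau(\zeta)}\phi)^{\otimes n},\qquad
\Xi^\infty(\zeta,\alpha,\beta)=D(\beta j)D(i\alpha z)D(\zeta f)\ket\vac .
\end{equation}

\begin{lem}\label{lem:clt}
Let primes denote a second set of arguments, and let $B=|\zeta|+|\zeta'|+|\alpha|+|\alpha'|+|\beta|+|\beta'|$. Then
\begin{equation}
\bigl|\braket{\Xi'|\Xi}-\braket{\Xi^{\infty\prime}|\Xi^\infty}\bigr|\le50B^3/\sqrt{n\nu}.
\end{equation}
\end{lem}

\begin{proof}
If $B>\sqrt{n\nu}/2$, the right-hand side exceeds $2$ because $n\nu\ge1$. We may thus assume $B\le\sqrt{n\nu}/2$, so that $\tau=\zeta/\sqrt{n\nu}$ and $\tau'=\zeta'/\sqrt{n\nu}$. Write
\[
U_\tau\phi=\Omega+\chi,\qquad\Omega=\phi\otimes\ket0_T,\qquad\chi=\chi_1+\chi_2,\qquad\chi_1=n^{-1/2}\zeta f\otimes\ket1_T .
\]
Put $x=|\tau|^2$ and note that $1-(1-x)^{m/2}\le\min(1,mx)$. By Eq.~\eqref{U}, the input $\ket m$ contributes to $\|\chi_2\|^2$ the amount
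\[
\bigl[1-(1-x)^{m/2}\bigr]^2+mx\bigl[1-(1-x)^{(m-1)/2}\bigr]^2+\Pr[{\rm Bin}(m,x)\ge2]\le\tfrac52m^2x^2 .
\]
Different $m$ give orthogonal contributions. Also, $\braket{\Omega|\chi}=-\|\chi\|^2/2$ is real, $\|\chi\|^2\le2x\nu$, $\|b_T\chi\|^2\le x\nu$, and $\|b_T^\dagger\chi\|^2\le3x\nu$. With Eq.~\eqref{C1} we obtain
\begin{equation}\label{norms}
\|\chi_1\|\le\frac B{\sqrt n},\quad\|\chi\|\le\frac{\sqrt2B}{\sqrt n},\quad\|\hat w\chi\|\le\frac{(1+\sqrt3)B}{\sqrt n},\quad\|\chi_2\|\le\frac{6B^2}{n\sqrt\nu},
\end{equation}
and likewise for the primed vectors.

We have $\braket{\Xi'|\Xi}=I^n$, where $I=\braket{\Omega+\chi'|\mathcal V(\hat w)|\Omega+\chi}$ and
\[
\mathcal V(w)=e^{-i\alpha'Zw/\sqrt n}\,e^{i(\beta-\beta')Yw/\sqrt n}\,e^{i\alpha Zw/\sqrt n}=1+\mathcal V_1\frac w{\sqrt n}+\mathcal V_2\frac{w^2}n+\cdots.
\]
The $l$-th derivative of $\mathcal V$ has norm at most $(B/\sqrt n)^l$. Hence its Taylor remainder after order $l-1$ has norm at most $(B|w|/\sqrt n)^l/l!$. Let $e_0=B^3/(n^{3/2}\sqrt\nu)$, and let $[e]$ stand for a number of modulus at most $e$. Equation~\eqref{norms} gives
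\begin{align*}
\braket{\Omega+\chi'|\Omega+\chi}&=1+n^{-1}\bigl(\zeta'^*\zeta-\tfrac12|\zeta|^2-\tfrac12|\zeta'|^2\bigr)\|f\|^2+[30e_0],\\
\braket{\Omega|\mathcal V-1|\Omega}&=n^{-1}\braket{\phi|\mathcal V_2|\phi}+[e_0],\\
\braket{\Omega|\mathcal V-1|\chi}&=n^{-1}\zeta\braket{\phi|\mathcal V_1|f}+[7e_0],\\
\braket{\chi'|\mathcal V-1|\Omega}&=n^{-1}\zeta'^*\braket{f|\mathcal V_1|\phi}+[7e_0],\\
\braket{\chi'|\mathcal V-1|\chi}&=[4e_0].
\end{align*}
In the first line, the left side equals $1-\frac12\|\chi\|^2-\frac12\|\chi'\|^2+\braket{\chi'|\chi}$, and replacing $\chi,\chi'$ by $\chi_1,\chi_1'$ changes each inner product by at most $6(1+\sqrt2)e_0<15e_0$. The second line uses the fact that $\hat w$ is standard normal in the vacuum. In the third and fourth, $\chi_2$ or $\chi_2'$ contributes at most $6e_0$ and the Taylor remainder at most $\sqrt3e_0/2$. The last line is bounded by $\|\chi'\|\,\|\hat w\chi\|B/\sqrt n$.

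Summing gives $I=1+q/n+[49e_0]$, where $q$ collects the displayed coefficients of $n^{-1}$. Expanding $\mathcal V_1$ and $\mathcal V_2$ shows that $q$ is the exponent in Eq.~\eqref{weyl} for
\[
(\psi_1,\dots,\psi_5)=\bigl(\zeta f,\ i\alpha z,\ (\beta-\beta')j,\ -i\alpha'z,\ -\zeta'f\bigr).
\]
Thus $e^q=\braket{\Xi^{\infty\prime}|\Xi^\infty}$, $\re q\le0$, and $|q|\le B^2/2$. It follows that $|e^{q/n}-1-q/n|\le B^4/(8n^2)\le e_0$. Both $I$ and $e^{q/n}$ have modulus at most one, so $|I^n-e^q|\le50ne_0$.
\end{proof}

The next lemma treats the limiting Gaussian problem. Let $g(x)=e^{-S^2x^2/2}$. Put $\tilde f=f-i\im\braket{z|f}\,z$, so that $\|\tilde f\|\le1$ and $c'\coloneqq\braket{z|\tilde f}$ is real, with $c\le c'\le1$.

\begin{lem}\label{lem:gauss}
Let $\beta_0=u/(2\kappa')$, $d=v\tilde f-\beta_0j$, and
$\theta_k^\infty=g(\Phi(z))\,g(\Phi(\tilde f))\,D((-1)^kd)\ket\vac$. Then $\|\theta_0^\infty\|=\|\theta_1^\infty\|$ and
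\begin{equation}
\frac{|\braket{\theta_1^\infty|\theta_0^\infty}|^2}{\|\theta_0^\infty\|^2}\ge\frac{e^{-\Lambda_E}}{12S^2}.
\end{equation}
\end{lem}

\begin{proof}
Since $\braket{z|\tilde f}$ is real, there is an orthonormal basis in which $z$ and $\tilde f$ have real coordinates. Write $d=d_R+id_I$ in this basis, and let $\bm x$ be the corresponding position quadratures, so that $\Phi(z)=z\cdot\bm x$ and $\Phi(\tilde f)=\tilde f\cdot\bm x$. The wave function of $D(d)\ket\vac$ is proportional to $\exp[-\|\bm x-2d_R\|^2/4+id_I\cdot\bm x]$. Put
\[
\Sigma=\bigl[1+2S^2(zz^T+\tilde f\tilde f^T)\bigr]^{-1}.
\]
Gaussian integration gives
\begin{align*}
\|\theta_k^\infty\|^2&=\sqrt{\det\Sigma}\,\exp\bigl[-2\|d_R\|^2+2d_R^T\Sigma d_R\bigr],\\
|\braket{\theta_1^\infty|\theta_0^\infty}|&=\sqrt{\det\Sigma}\,\exp\bigl[-2\|d_R\|^2-2d_I^T\Sigma d_I\bigr].
\end{align*}
The ratio in the lemma is therefore $\sqrt{\det\Sigma}\,e^{-\Lambda}$, where
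\[
\Lambda=2\|d_R\|^2+2d_R^T\Sigma d_R+4d_I^T\Sigma d_I .
\]
We have $\Sigma\le1$. The matrix $zz^T+\tilde f\tilde f^T$ has rank and trace at most two, so $\sqrt{\det\Sigma}\ge(1+2S^2)^{-1}\ge1/(3S^2)$.

Let $o=v(\tilde f-c'z)$ and $l=l_R+il_I=\beta_0(j-\kappa'z)$. The real vectors $o,l_R,l_I$ are orthogonal to $z$, and
\[
4\|o\|^2\le4v^2(1-c'^2),\qquad4\|l\|^2=u^2(\kappa'^{-2}-1).
\]
We have $d_I=-l_I$, and $d_R$ can be written in two ways:
\begin{align}
d_R&=(vc'-u/2)z+(o-l_R)\label{d1}\\
&=-(o+l_R)+2v\tilde f-(vc'+u/2)z.\label{d2}
\end{align}
Consider the block matrix $J=(\bm1,\ \sqrt2S\tilde f,\ \sqrt2Sz)$. It satisfies $\Sigma=(JJ^T)^{-1}$, so $J^T\Sigma J$ is a projection. Equation~\eqref{d2} expresses $d_R$ as $J$ applied to a vector, and hence
\[
d_R^T\Sigma d_R\le\|o+l_R\|^2+\frac{4v^2+(vc'+u/2)^2}{2S^2}\le\|o+l_R\|^2+\frac58,
\]
where we used $S\ge2v+u$. With Eq.~\eqref{d1} and the parallelogram identity,
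\begin{align*}
\Lambda&\le\tfrac12(u-2vc')^2+2\|o-l_R\|^2+2\|o+l_R\|^2+4\|l_I\|^2+\tfrac54\\
&\le\tfrac12(u-2vc')^2+4v^2(1-c'^2)+u^2(\kappa'^{-2}-1)+\tfrac54 .
\end{align*}
The last expression decreases in $\kappa'$, and its derivative in $c'$ is $-2uv-4v^2c'<0$. Hence $\Lambda\le\Lambda_E+5/4$, and $e^{5/4}<4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
When Alice announces success, Eve applies a two-outcome measurement on $E^n$ that depends on $w_1,\dots,w_n$. Represent it by operators $G_0,G_1\ge0$ on $T^nE^n$ with $G_0+G_1=1$. They commute with $\hat W$ and $\hat W_Y$. Write $\sigma=(-1)^k$ and $\psi_{k,t}=(U_{\tau(\sigma v+it)}\phi)^{\otimes n}$. Given $W$, Alice succeeds with probability at least $\frac12g(W-\sigma u)^2$. Eve's error probability thus satisfies
\begin{equation}\label{perr1}
P_{\rm err}\ge\frac14\sum_k\E_t\bigl\|G_{1-k}^{1/2}\,g(\hat W-\sigma u)\psi_{k,t}\bigr\|^2 .
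\end{equation}

Products of displacements with the same total displacement agree up to a phase. Define $\vartheta_k(t)$ by
\[
e^{i\vartheta_k(t)}D(-\sigma\beta_0j)D((\sigma v+it)\tilde f)=D(it\tilde f)D(\sigma d),
\]
and put
\begin{align}
\theta_k&=e^{-i\sigma\beta_0\hat W_Y}g(\hat W-\sigma u)\,\E_t\bigl[e^{i\vartheta_k(t)}\psi_{k,t}\bigr]\nonumber\\
&=\E_{\alpha,t}\bigl[e^{i\vartheta_k(t)-i\alpha\sigma u}\,\Xi(\sigma v+it,\alpha,-\sigma\beta_0)\bigr].\label{theta}
\end{align}
Here $\alpha$ and $t$ are independent centered Gaussians of variance $S^2$, and we used $g(x)=\E_\alpha e^{i\alpha x}$.

Let $P_k=\braket{\theta_k|G_{1-k}|\theta_k}$. Equation~\eqref{perr1} and convexity of the squared norm give $P_{\rm err}\ge(P_0+P_1)/4$. Inserting $G_0+G_1=1$ gives $|\braket{\theta_1|\theta_0}|\le\sqrt{P_1}\|\theta_0\|+\sqrt{P_0}\|\theta_1\|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{perr2}
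P_{\rm err}\ge\frac18\,\frac{|\braket{\theta_1|\theta_0}|^2}{\bar P},\qquad\bar P=\tfrac12\bigl(\|\theta_0\|^2+\|\theta_1\|^2\bigr),
\end{equation}
where the ratio is read as zero if $\bar P=0$.

We now make two replacements in Eq.~\eqref{theta}. First we replace $\Xi$ by $\Xi^\infty$. In Lemma~\ref{lem:clt} we have $B\le S+|t|+|t'|+|\alpha|+|\alpha'|$. Since $(\E|t|^3)^{1/3}<1.17S$, Minkowski's inequality gives $\E B^3<(5.68S)^3<200S^3$. Each inner product $\braket{\theta_{k'}|\theta_k}$ thus changes by at most $10^4S^3/\sqrt{n\nu}$.

Next we replace $f$ by $\tilde f$. With $\iota=\im\braket{z|f}$, the overlap of $D(\zeta\tilde f)\ket\vac$ and $D(\zeta f)\ket\vac$ is $\exp(-|\zeta|^2\iota^2/2+i|\zeta|^2\iota c')$. Their distance is therefore at most $|\iota|(|\zeta|+|\zeta|^2)$. As $|\iota|\le2\delta$ and $\E(|\zeta|+|\zeta|^2)\le4S^2$, each inner product changes by at most a further $16\delta S^2$.

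The resulting vectors are exactly the $\theta_k^\infty$ of Lemma~\ref{lem:gauss}. This follows from the definition of $\vartheta_k$ and from
\[
e^{-i\alpha\sigma u}D(-\sigma\beta_0j)D(i\alpha z)=D(i\alpha z)D(-\sigma\beta_0j),
\]
which holds because $2\beta_0\braket{z|j}=u$.

Put $\Delta=10^4S^3/\sqrt{n\nu}+16\delta S^2$ and $x=|\braket{\theta_1^\infty|\theta_0^\infty}|/\|\theta_0^\infty\|^2\le1$. Then
\[
\frac{|\braket{\theta_1|\theta_0}|^2}{\bar P}\ge2x|\braket{\theta_1|\theta_0}|-x^2\bar P\ge\frac{|\braket{\theta_1^\infty|\theta_0^\infty}|^2}{\|\theta_0^\infty\|^2}-3\Delta .
\]
Lemma~\ref{lem:gauss} and Eq.~\eqref{perr2} give $P_{\rm err}\ge p_E$.
\end{proof}

\subsection{Detailed security proof}

Here we prove Theorem~\ref{thm:sec}. Step 5 gives $\epsilon_{\rm cor}=2^{-s'}$, so it remains to prove secrecy.

Let Alice prepare the entangled states of Tapping protocol, while Bob follows Actual protocol. The random permutation can be applied before the measurements, which makes the state of $A^NC^N$ permutation invariant. We give Eve the purifying system of a purification $\Psi$ of this state. From it she can recover her actual system and the announced permutation.

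For a possibly unnormalized input vector $\Psi'$, let $\mathcal D(\Psi')$ be the left-hand side of Eq.~\eqref{secrecy} for the rest of the protocol. It depends only on the reduced operator on $A^NC^N$. Let $M_{\rm pass}$ be the POVM element for passing Step 3, and put $\|\Psi'\|_{\rm p}=\|M_{\rm pass}^{1/2}\Psi'\|$. The accepted output is a partial trace of $\mathcal K\ket{\Psi'}\!\bra{\Psi'}\mathcal K^\dagger$ for an operator with $\mathcal K^\dagger\mathcal K\le M_{\rm pass}$. Therefore
\begin{equation}\label{cont}
|\mathcal D(\Psi')-\mathcal D(\Psi'')|\le\bigl(\|\Psi'\|_{\rm p}+\|\Psi''\|_{\rm p}\bigr)\,\|\Psi'-\Psi''\|_{\rm p}.
\end{equation}

Let $\Pi_A$ project onto $\sum_iX_i\ge N\kappa$. Let $\Pi_C$ project onto the Fock strings with $\sum_im_i\le N\nu$ and $\sum_im_i^2\le11N\nu$. The next subsection proves the following three statements.

\begin{lem}\label{lem:proj}
$\|\Psi-\Pi_A\Pi_C\Psi\|_{\rm p}\le2\sqrt\epsilon$.
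\end{lem}

\begin{lem}\label{lem:types}
The reduced operator of $\Pi_A\Pi_C\Psi$ on $A^NC^N$ has a purification $\Psi_1=\int\phi^{\otimes N}\,d\mathsf m(\phi)$. Here $\mathsf m$ is a complex measure of total variation at most $\Gamma$. The $\phi$ are unit vectors of $ACE$ that satisfy Eq.~\eqref{C1} and have at most $N$ photons, and $E$ is a fixed finite-dimensional system.
\end{lem}

\begin{lem}\label{lem:corr}
If $\phi$ satisfies Eq.~\eqref{C1} and violates Eq.~\eqref{C2}, then $\|\phi^{\otimes N}\|_{\rm p}\le\sqrt\epsilon/\Gamma$.
\end{lem}

Split the integral as $\Psi_1=\Psi_{\rm good}+\Psi_{\rm bad}$, according to whether Eq.~\eqref{C2} holds. Lemmas~\ref{lem:types} and \ref{lem:corr} give $\|\Psi_{\rm bad}\|_{\rm p}\le\sqrt\epsilon$, and hence $\|\Psi_{\rm good}\|_{\rm p}\le2$. Using Lemma~\ref{lem:proj} and Eq.~\eqref{cont}, we obtain
\begin{equation}\label{seven}
\mathcal D(\Psi)\le\mathcal D(\Psi_1)+4\sqrt\epsilon\le\mathcal D(\Psi_{\rm good})+7\sqrt\epsilon .
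\end{equation}

Now consider the experiment that skips Step 3 and stops after Step 4. Let $P_{\rm guess}(\Psi')$ be the largest unnormalized probability that Eve guesses Bob's whole raw key in it. For a fixed strategy this probability is a positive quadratic form in $\Psi'$, so $\sqrt{P_{\rm guess}}$ is a seminorm.

For the input $\phi^{\otimes N}$, the blocks and test rounds are independent. The optimal guessing probability is multiplicative on products of classical-quantum states~\cite{Renner,KRS}. We apply this for each value of the announcements and integrate. Proposition~\ref{prop} then gives $P_{\rm guess}(\phi^{\otimes N})\le(1-p_E)^L$ for every good $\phi$, and consequently
\begin{equation}
P_{\rm guess}(\Psi_{\rm good})\le\Gamma^2(1-p_E)^L .
\end{equation}
Restricting to acceptance cannot increase an unnormalized guessing probability. The messages of Step 5 multiply it by at most $2^{H_{\rm EC}+s'}$.

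The leftover hash lemma~\cite{Renner,KRS} states that two-universal hashing to $\ell$ bits, applied to a classical-quantum operator of trace $\mathsf t$ and guessing probability $\mathsf p$, leaves a distance~\eqref{secrecy} of at most $\frac12\sqrt{2^\ell\,\mathsf t\,\mathsf p}$. Eve's quantum system in $\Psi_{\rm good}$ is finite dimensional. The continuous announcements are covered by applying the lemma to each of their values and integrating with the Cauchy--Schwarz inequality. Since $\mathsf t\le\|\Psi_{\rm good}\|_{\rm p}^2\le4$, Eq.~\eqref{keylength} yields
\[
\mathcal D(\Psi_{\rm good})\le\bigl[2^{N^{\rm fin}+H_{\rm EC}+s'}\,\Gamma^2(1-p_E)^L\bigr]^{1/2}\le2^{-s}.
\]
With Eq.~\eqref{seven}, this proves Theorem~\ref{thm:sec}.\qed

\subsection{Derivation of the finite-size corrections}

The variable $y$ can be regarded as the outcome of ideal heterodyne detection of the mode $b$, plus a circular complex Gaussian of unit mean square. For the input $\ket m$, the squared modulus of the ideal outcome has the Gamma distribution with shape $m+1$ and unit scale. Hence
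\begin{equation}\label{moments}
\E|y|^2=m+2,\qquad\E|y|^4=(m+1)(m+2)+4(m+1)+2=m^2+7m+8 .
\end{equation}
By phase covariance, the POVM of $|y|$ is diagonal in the Fock basis.

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Eve cannot affect the reduced state of $A^N$, in which the $X_i$ are independent with mean $e^{-2\mu}$. Hoeffding's inequality and Eq.~\eqref{param} give $\|(1-\Pi_A)\Psi\|^2\le e^{-r^2/2}=\epsilon$.

The POVM element for the test~\eqref{T1} dominates $M_{\rm pass}$ and is diagonal in the Fock basis. For a Fock string $(m_i)$, the $|y_i|$ are independent and distributed as $\bigl|\,\|\bm g_i\|+g_i'+ig_i''\bigr|/\sqrt2$. Here $\bm g_i\in\mathbb R^{2m_i+2}$, $g_i'$ and $g_i''$ are independent standard normals. Thus, for $q=2,4$, the variable $\mathsf F=\|\bm y\|_q$ is a 1-Lipschitz function of a standard normal vector.

For such a function, each tail $\Pr[\pm(\mathsf F-\E\mathsf F)\ge x]$ is at most $e^{-x^2/2}$~\cite[Theorem 5.6]{BLM}. It follows that $\E|\mathsf F-\E\mathsf F|^4\le16$, so that $(\E\mathsf F^q)^{1/q}\le\E\mathsf F+2$, and
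\[
\Pr\bigl[\mathsf F\le(\E\mathsf F^q)^{1/q}-2-r\bigr]\le\epsilon .
\]
By Eq.~\eqref{moments}, a string outside the range of $\Pi_C$ has $\E\|\bm y\|_2^2>N(2+\nu)$ or $\E\|\bm y\|_4^4>N(8+11\nu)$. It therefore passes with probability at most $\epsilon$, which gives $\|(1-\Pi_C)\Psi\|_{\rm p}\le\sqrt\epsilon$. The identity $1-\Pi_A\Pi_C=(1-\Pi_C)+\Pi_C(1-\Pi_A)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
The reduced operator $\rho$ is permutation invariant and has trace at most one. Take $\Psi_1=\sum_{\bm e,\bm e'}\bra{\bm e}\sqrt\rho\ket{\bm e'}\ket{\bm e}\ket{\bm e'}$ in the product eigenbasis of the $X_i$ and $\hat m_i$. This is a symmetric vector of $N$ systems $ACE$, where $E$ is a copy of $AC$ truncated at $N$ photons. The basis vectors of one system are labeled by letters $(\pm,m,\pm,m')$. In every string of letters that occurs, both halves obey the constraints of $\Pi_A\Pi_C$.

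We count the types $Q$ of these strings, where $Q_e$ is the number of occurrences of the letter $e$. Call a letter low if $m,m'<\lceil N^{1/4}\rceil$. There are at most $16\sqrt N$ low letters. Since $\sum_i(m_i^2+m_i'^2)\le22N$, at most $22\sqrt N$ positions carry other letters, each with at most $4(N+1)^2$ possibilities. Each type therefore uses at most $38\sqrt N$ letters. For $N\ge4$, the number of types is at most
\[
(N+1)^{16\sqrt N}\bigl[4(N+1)^2+1\bigr]^{22\sqrt N}\le(N+1)^{82\sqrt N}.
\]

Write $\Psi_1=\sum_Qc_Q\ket Q$, where $\ket Q$ is the normalized uniform superposition of the strings of type $Q$. Then $\sum_Q|c_Q|\le(N+1)^{41\sqrt N}$. Put $\phi_{Q,\bm\varphi}=\sum_e\sqrt{Q_e/N}\,e^{i\varphi_e}\ket e$. Averaging over independent uniform phases gives
\[
\ket Q=P_Q^{-1/2}\,\E_{\bm\varphi}\bigl[e^{-i\sum_eQ_e\varphi_e}\,\phi_{Q,\bm\varphi}^{\otimes N}\bigr],
\]
where $P_Q$ is the probability that $N$ samples from $Q/N$ have type $Q$. For a type that uses $l$ letters, $P_Q\ge(N+1)^{-l}$~\cite[Theorem 11.1.4]{CT}. The total weight is thus at most $(N+1)^{(41+19)\sqrt N}=\Gamma$.

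Finally, $X$, $\hat m$ and $\hat m^2$ are diagonal in the basis of letters. Their expectation values in $\phi_{Q,\bm\varphi}$ equal their averages over a string of type $Q$, so Eq.~\eqref{C1} holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
The variables $(-1)^{a_i}y_i$ are independent with mean $\braket{Zb}$. Since Eq.~\eqref{C2} fails, there is a $\varpi\in\{1,i,-i\}$, depending only on $\phi$, such that $x_i=\re[\varpi(-1)^{a_i}y_i]$ has the following property. Passing Step 3 implies
\[
\sum_{i\in\rm test}(x_i-\E x_i)\ge N^{\rm test}\delta\sqrt\nu\qquad\text{and}\qquad\sum_{i\in\rm test}x_i^2\le3N .
\]
Also $\E x_i^2\le\nu+2\le3$ by Eq.~\eqref{moments}.

We use the inequality $e^{x-x^2/2}\le1+x+x^2/2$, familiar from self-normalized tail bounds~\cite{BT}. It holds because $\ln(1+x+x^2/2)-x+x^2/2$ vanishes at zero and its derivative has the sign of $x$. For $\alpha>0$ it gives $\E\exp[\alpha(x_i-\E x_i)-\alpha^2x_i^2/2]\le e^{3\alpha^2/2}$. By Markov's inequality,
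\[
\|\phi^{\otimes N}\|_{\rm p}^2\le\min_{\alpha>0}e^{3N\alpha^2-\alpha N^{\rm test}\delta\sqrt\nu}=\exp\Bigl[-\frac{(N^{\rm test})^2\nu\delta^2}{12N}\Bigr]\le\frac\epsilon{\Gamma^2},
\]
where the last step is Eq.~\eqref{param}.
\end{proof}

\subsection{Channel model and choice of parameters}

Here we prove Theorem~\ref{thm:rate}. We first fix constants that depend only on $\gamma$. Let $\mu=\gamma/4$. Since $e^{-\gamma}>1-\gamma$, we can choose positive $\kappa,c,c_1$ with
\[
\kappa<e^{-2\mu},\qquad1-\kappa^2<c^2<c_1^2<\gamma .
\]
In particular $c_1^2>1-e^{-\gamma}\ge\gamma/2$. Set $u=2vc\kappa^2/(1-\kappa^2)$, $p_0=e^{-\Lambda_E}/(96S^2)$, and $p_A=e^{-\Lambda_A}$.

The quantities $S^2$, $\Lambda_A$ and $\Lambda_A-\Lambda_E$ are positive multiples of $v^2$, the last by Eq.~\eqref{gap}. Since $h(p_A)\le p_A(1+\Lambda_A)/\ln2$, we can fix $v$ so large that
\[
S\ge1,\qquad p_A\le1/2,\qquad h(p_A)\le p_0/4 .
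\]
We then put $\delta=\min\{(c_1-c)/2,\ p_0/(24S^2)\}$ and $n_0=(16000S^3/p_0)^2$.

The remaining parameters are
\begin{gather*}
\lambda=1/V,\qquad\nu=V\eta\mu/c_1^2,\qquad n=\lceil n_0/\nu\rceil,\qquad L=\lfloor N/(2n)\rfloor,\qquad N^{\rm test}=N-nL,\\
H_{\rm EC}=\lceil Lh(p_A)+\sqrt N\rceil,\qquad\epsilon=(\epsilon_{\rm sec}/14)^2,\qquad s=s'=\lceil\log_2(4/\epsilon_{\rm sec})\rceil .
\end{gather*}
From $V-1/V<1$ we get $V<2$. Hence $\lambda\in(1/2,1]$, $\eta/4\le\nu\le\eta$, and $n\le8n_0/\eta$. Below, implied constants depend only on $\gamma$.

\medskip\noindent\emph{Security and key length.} Equation~\eqref{regime} implies $\eta N\ge C_\gamma^{1/4}N^{3/4}\sqrt{\ln2}$ and $\ln(1/\epsilon)=O(\sqrt N)$. As $N^{\rm test}\ge N/2$, the conditions~\eqref{param} hold for large $C_\gamma$. Theorem~\ref{thm:sec} then gives $\epsilon_{\rm sec}$-security. Our choices give $p_E\ge p_0/2$, and $-\log_2(1-p_E)\ge p_E$. Therefore, for large $C_\gamma$,
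\[
N^{\rm fin}\ge\frac{Lp_0}4-O(\sqrt N\ln N)\ge\frac{p_0}{64n_0}\eta N-O(\sqrt N\ln N)\ge R_\gamma\eta N,\qquad R_\gamma\coloneqq\frac{p_0}{128n_0}.
\]

\noindent\emph{The tests.} In the state $\rho_a$, the quadrature $b+b^\dagger$ has mean $(-1)^a2c_1\sqrt\nu$ and variance $V^2$. The conjugate quadrature has mean $0$ and variance $1$. Thus $\rho_a$ is a Gaussian mixture of coherent states of $b$ with real amplitudes, and
\[
\nu_0\coloneqq\braket{\hat m}=V\eta\mu+\frac{V^2-1}4=\frac V4(\gamma\eta+\eta_*)\le\frac{V\eta}4,\qquad\braket{\hat m(\hat m-1)}\le3\nu_0^2 .
\]
Equation~\eqref{moments} gives $\E|y|^2=2+\nu_0$ and $\E|y|^4\le8+11\nu_0$. The margin is $\nu-\nu_0\ge(\gamma/c_1^2-1)\eta/4$.

The test~\eqref{T1} compares the sample means of $|y|^2$ and $|y|^4$ with $2+\nu$ and $8+11\nu$, each reduced by $O((2+r)N^{-1/4})$. For large $C_\gamma$, this reduction is less than half the margin. The eighth moment of $y$ is bounded by an absolute constant, so Chebyshev's inequality bounds the failure probability by $O(1/(\eta^2N))$. The variable $F$ has mean $c_1\ge c+2\delta$ and variance at most $3/(N^{\rm test}\nu)$. The test~\eqref{T2} thus fails with probability $O(1/(\eta N))$.

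\medskip\noindent\emph{Error correction.} Given $k$, $t$ and Alice's bits, the $w_i$ are independent Gaussians with mean $(-1)^{k+a_i}2vc_1/\sqrt n$ and variance
\[
\sigma_W^2=1+\frac{v^2(V^2-1)}{n\nu}\le1+\frac{4v^2}n .
\]
Neither depends on $t$. Hence $W$ is Gaussian with mean $(-1)^k2vc_1$ and variance $\sigma_W^2$. The raw bits differ independently in each block, with probability
\[
p_{\rm bit}=\frac1{2\sqrt{1+2S^2\sigma_W^2}}\exp\Bigl[-\frac{(u+2vc_1)^2}{2\sigma_W^2+S^{-2}}\Bigr].
\]
We use $1/(2+x)\ge1/2-x/4$ with $x=8v^2/n+S^{-2}$, together with $u+2vc_1\le S$ and $n\ge n_0\ge8v^2S^2$. The fraction in the exponent is then at least $\Lambda_A-1/2$. Since $e^{1/2}<\sqrt3$, we get $p_{\rm bit}\le p_A/2$.

By Chebyshev's inequality, more than $p_AL$ errors occur with probability $O(1/L)=O(1/(\eta N))$. Let Bob's message be a two-universal hash, and let Alice search the Hamming ball of radius $p_AL$ around her raw key. This ball has at most $2^{Lh(p_A)}$ elements, so a wrong element matches with probability at most $2^{-\sqrt N}$. Adding the failure probabilities proves Theorem~\ref{thm:rate}.\qed

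\subsection{Attacks}

Here we prove Theorem~\ref{thm:conv}. Both attacks give Bob the same states as the Gaussian channel, so the protocol succeeds under them with probability $P$. By Eq.~\eqref{secrecy}, the probability that it succeeds and Eve guesses Bob's key is at most $P/2+\epsilon_{\rm sct}$.

\medskip\noindent\emph{Part (i).} Eve measures $\hat x$ on each pulse. On outcome $x$, she sends Bob a Gaussian state with quadrature means $(\sqrt\eta\,x,0)$ and variances $(V-\eta,V)$. This state exists because $(V-\eta)V\ge1$ is equivalent to $\eta\le\eta_*$. For every real input amplitude, averaging over $x$ gives the output of the Gaussian channel.

Conditioned on Eve's outcomes, Alice's and Bob's systems are independent. They remain so after conditioning on each public message. Eve samples a key from the conditional distribution of Alice's key, and it agrees with Bob's as often as Alice's does. Hence $P-\epsilon_{\rm cor}\le P/2+\epsilon_{\rm sct}$, which is the claim.

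\medskip\noindent\emph{Part (ii).} Let $\ket{\psi_x}$ be the pure Gaussian state with quadrature means $(\sqrt{\eta_*}\,x,0)$ and variances $(1/V,V)$. Put $x_0=2\sqrt{\eta\mu/\eta_*}$, and let $p_a$ be the normal density with mean $(-1)^ax_0$ and unit variance. Then
\[
\rho_a=\int p_a(x)\ket{\psi_x}\!\bra{\psi_x}dx,\qquad|\braket{\psi_x|\psi_{x'}}|=e^{-V\eta_*(x-x')^2/8}.
\]
Define $p_*=p_0p_1/(p_0+p_1)$, $q=\int p_*\,dx$, and $\rho_*=\int p_*(x)\ket{\psi_x}\!\bra{\psi_x}dx\le\rho_a$. We construct an attack in which Eve obtains a bit $a'$, and Bob's unnormalized state is $\rho_a-\rho_*$ if $a'=a$ and $\rho_*$ otherwise.

Write ${\rm Fid}(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. By Uhlmann's theorem and the symmetry $x\mapsto-x$, the joint states of $C$ and $a'$ for $a=0,1$ have purifications with overlap $2\,{\rm Fid}(\rho_0-\rho_*,\rho_*)$. Appending ancillas lowers the overlap at will. The attack is therefore realized by an isometry on $\ket{\pm\sqrt\mu}$ provided that
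\begin{equation}\label{need}
2\,{\rm Fid}(\rho_0-\rho_*,\rho_*)\ge e^{-2\mu}.
\end{equation}

We first bound $q$. Put $\ell=x_0^2$. We have $2q=e^{-\ell/2}\,\E\,{\rm sech}(x_0x)$ for a standard normal $x$. Since ${\rm sech}\,x\ge e^{-x^2/2}$, it follows that $1\ge2q\ge q_0\coloneqq e^{-\ell/2}(1+\ell)^{-1/2}$. As $q_0\le(1+\ell)^{-1}$,
\[
4q(1-q)\ge q_0(2-q_0)\ge e^{-\ell/2}\frac{1+2\ell}{(1+\ell)^{3/2}}\ge e^{-5\ell/8}.
\]
The last step holds because $\ln(1+2\ell)-\frac32\ln(1+\ell)+\ell/8$ vanishes at zero and has derivative $(2\ell^2-5\ell+5)/[8(1+\ell)(1+2\ell)]>0$.

Next we compare the densities $\pi=p_*/q$ and $\pi'=(p_0-p_*)/(1-q)$. We have $\pi\propto e^{-x^2/2}/\cosh(x_0x)$, so $(-\ln\pi)''\ge1$. For such a density, the transport and logarithmic Sobolev inequalities~\cite{OV} give a coupling $(x,x')$ of $\pi$ and $\pi'$ with
\[
\E(x-x')^2\le\int\pi'\,\Bigl|\frac d{dx}\ln\frac{\pi'}\pi\Bigr|^2dx=4\ell ,
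\]
where we used $\pi'/\pi\propto e^{2x_0x}$. Joint concavity of the fidelity and Jensen's inequality now yield
\[
2\,{\rm Fid}(\rho_0-\rho_*,\rho_*)\ge2\sqrt{q(1-q)}\,e^{-V\eta_*\ell/2}\ge\exp\Bigl[-2\mu\Bigl(\frac{5\eta}{8\eta_*}+V\eta\Bigr)\Bigr].
\]
Under the hypothesis of (ii), this proves Eq.~\eqref{need} for every $\mu$.

In this attack, the pair $(a',C)$ has the same joint state as $(a,C)$. Eve runs Alice's key computation with the disclosed bits in the test rounds and with $a'$ in the others. She obtains Bob's key with the same probability as Alice, which is at least $P-\epsilon_{\rm cor}$. The probability that she does so and that the protocol succeeds is then at least $2P-1-\epsilon_{\rm cor}$. Hence $2P-1-\epsilon_{\rm cor}\le P/2+\epsilon_{\rm sct}$, which is the claim.\qed

\section*{Data availability}
All results are analytical. No data were generated and no simulations were run.

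\end{document}
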